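\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}}
\def\proof{\noindent {\it{Proof.} \hskip 2pt}}
\def\rank{{\rm rank}}
\def\zrank{{\rm zrank}}
\def\prank{{\rm prank}}
\def\srank{{\rm srank}}
\def\Pf{{\rm Pf}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}
\begin{center}
{\large \bf Stanley's Zrank Problem on Cylindric and Shifted Shapes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm} \noindent{\bf Abstract.} We settle Stanley's zrank
problem for cylindric skew Schur functions and for Schur's
$Q$-functions. For every cylindric skew shape, the polynomial
$s_{\lambda/\mu}(1^t)$ vanishes at $t=0$ to an order equal to the
rank, and it has no zero in the interval $(-1,0)$. This follows from
a sign rule for all minors of the circulant matrices built from a
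Stieltjes moment sequence, and the rule characterizes such
sequences. For every strict partition $\lambda$, the order of
vanishing of $Q_\lambda(1^t)$ equals Clifford's srank. For shifted
skew shapes the answer is negative: we exhibit a border strip whose
$Q$-function has power sum terms of length two, but whose
specialization is divisible by $t^4$.

\section{Introduction}

Let $f$ be a symmetric function, and let $f(1^t)$ be the polynomial
obtained from it by setting every power sum $p_k$ equal to $t$. Write
$\prank(f)$ for the least length of a partition $\nu$ such that
$p_\nu$ occurs in $f$, and $\zrank(f)$ for the order of vanishing of
$f(1^t)$ at $t=0$. Then $\prank(f)\leq\zrank(f)$, with equality
precisely when the coefficients of the shortest power sums do not add
up to zero.

For a skew Schur function, Stanley \cite{Stanley} identified the
prank with the rank of Nazarov and Tarasov \cite{NT}, and asked
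whether the zrank takes the same value. Yan, Yang and Zhou \cite{YYZ}
reduced the question to the nonsingularity of Cauchy matrices with a
staircase of zeros, and Chen and Yang \cite{CY} proved this
nonsingularity together with a rule for the sign. A sign rule of the
same kind holds for all totally positive matrices, by work of Chepuri
and Sherman-Bennett \cite{CSB}.

Skew Schur functions have two standard relatives, and to our
knowledge the zrank has not been determined for either. The first is
the family of cylindric skew Schur functions, which goes back to
Gessel and Krattenthaler \cite{GK}. Postnikov \cite{Post} showed that
they govern the quantum cohomology of Grassmannians; see also
\cite{McN,Lee,Dobner}. Here the coefficient to be tested is a sum of
restricted Cauchy determinants of both signs, so the theorem of
\cite{CY} cannot be applied term by term. We prove that the zrank
equals the rank for every cylindric skew shape, and that the
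polynomial has a prescribed sign on $(-1,0)$ (Theorem \ref{cyl}).
Ordinary skew shapes are a special case.

The proof rests on a positive expansion of all minors of a circulant
matrix (Theorem \ref{circ}). Its ingredients are classical. We use
Flajolet's description of moments by Dyck paths \cite{Flajolet}, in
the way that de Sainte-Catherine and Viennot \cite{DV} treat Hankel
determinants, and the form of the Lindstr\"om--Gessel--Viennot lemma
for graphs with cycles found in Fomin \cite{Fomin} and Talaska
\cite{Talaska}. The new point is that, once the Dyck paths are drawn
on a cylinder, the endpoints can be joined in only one way, and all
the winding is carried by closed walks of positive weight. We also
show that the specializations obeying the resulting sign rule are
exactly the Stieltjes moment sequences (Theorem \ref{class}).

The second relative is the family of Schur's $Q$-functions. Clifford
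\cite{Clifford} introduced the srank of a strict partition and
conjectured that it equals $\prank(Q_\lambda)$. This was proved by
Chen, Dou, Tang and Yang \cite{CDTY}, who also observed that the two
numbers can differ for skew shapes. We prove the stronger equality
$\zrank(Q_\lambda)=\srank(\lambda)$ (Theorem \ref{shift}). In the
unshifted case the corresponding statement is read off from the
hook-content formula, but $Q_\lambda(1^t)$ does not split into linear
factors. We use instead a Pfaffian identity of Sundquist
\cite{Sundquist} and an orthogonality argument from the theory of
rational interpolation.

Finally, we show that the zrank and the prank can differ for shifted
skew shapes, already for border strips (Theorem \ref{counter}). The
cancellation in our example is of an arithmetic nature. We do not
obtain a formula for the zrank of a general shifted skew shape.

\section{The circulant moment matrices}

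Let $c_1,c_2,\ldots$ be indeterminates. A \emph{Dyck path} is a
lattice path with steps $(1,1)$ and $(1,-1)$ that begins and ends on
the horizontal axis and never goes below it. Give the weight $c_v$ to
an up step ending at height $v$, and the weight $1$ to a down step.
Let $\gamma_m$ be the total weight of the Dyck paths with $m$ up steps
from a given starting point. By \cite{Flajolet},
\begin{equation}\label{sfrac}
\sum_{m\geq 0}\gamma_mx^m=
\cfrac{1}{1-\cfrac{c_1x}{1-\cfrac{c_2x}{1-\cdots}}}\ .
\end{equation}

Fix $n\geq 2$ and $l\geq 1$. Let $a=(a_1,\ldots,a_l)$ and
$b=(b_1,\ldots,b_l)$ be integer sequences, in each of which the
entries are pairwise incongruent modulo $n$. We call
$$
{\bf M}(a,b)=\Biggl(\ \sum_{\substack{m\geq 0\\ m\equiv a_i-b_j\ ({\rm mod}\ n)}}
\gamma_mx^m\Biggr)_{i,j=1}^l
$$
a \emph{circulant moment matrix}. These matrices are the square
submatrices of one circulant matrix of order $n$.

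Put $A=\{a_1,\ldots,a_l\}+n\mathbb{Z}$ and
$B=\{b_1,\ldots,b_l\}+n\mathbb{Z}$. For $y\in B$, let $\bar y$ be the
least integer $z\geq y$ such that the interval $[y,z]$ contains as
many elements of $A$ as of $B$. A full period has this property, so
$\bar y<y+n$. We have $\bar y=y$ for $y\in A\cap B$. On $B\setminus A$
the map $y\mapsto\bar y$ is the usual matching of brackets, with an
opening bracket at each element of $B\setminus A$ and a closing
bracket at each element of $A\setminus B$. Thus $y\mapsto \bar y$ is a
bijection from $B$ to $A$ that commutes with translation by $n$, and
any two of the intervals $[y,\bar y]$ are nested or disjoint. Define a
permutation $\pi$ by $\bar b_j\equiv a_{\pi(j)} \pmod n$, and set
$$
\varepsilon={\rm sgn}(\pi),\qquad
N_0=\sum_{j=1}^l(\bar b_j-b_j),\qquad
r=\#\{j:\ b_j\notin A\}.
$$

\begin{theo}\label{circ}
For any circulant moment matrix we have
$$
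\det{\bf M}(a,b)=\varepsilon\sum_{d\geq 0}T_d\,x^{N_0+dn},
$$
where each $T_d$ is a nonzero polynomial in $c_1,c_2,\ldots$ with
nonnegative integer coefficients. Unless $r=d=0$, the exponent of the
largest power of $c_1$ dividing $T_d$ is $\max(r,1)$.
\end{theo}

We need two lemmas. Consider a finite directed graph with weighted
adjacency matrix $W$, whose entries are polynomials in $x$, and assume
that the weight of every cycle is divisible by $x$. The entry $G_{uv}$
of $G=(I-W)^{-1}$ is then the generating function of the walks from
$u$ to $v$. Let $u_1,\ldots,u_l$ be distinct vertices, and let
$v_1,\ldots,v_l$ be distinct vertices, not necessarily different from
the $u_j$. A \emph{path system} $\mathcal P$ consists of pairwise
vertex-disjoint self-avoiding paths from $u_j$ to $v_{\sigma(j)}$,
$1\leq j\leq l$, for some permutation $\sigma=\sigma_{\mathcal P}$. A
path may consist of a single vertex. Let $w(\mathcal P)$ be the
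product of the edge weights. The first lemma is known
\cite{Fomin,Talaska}, and we include its short proof.

\begin{lemm}\label{lgv}
We have
$$
\det\left(G_{u_jv_i}\right)_{i,j=1}^l
=\sum_{\mathcal P}{\rm sgn}(\sigma_{\mathcal P})\,w(\mathcal P)\,L(\mathcal P).
$$
Here, for any ordering $z_1,z_2,\ldots$ of the vertices of
$\mathcal P$, the series $L(\mathcal P)$ is the product over $s$ of the
generating functions of the closed walks at $z_s$ that avoid
$z_1,\ldots,z_{s-1}$.
\end{lemm}

\proof For each $i$, add a new edge from $v_i$ to $u_i$ with an
indeterminate weight $\xi_i$, and let $\Xi$ be the matrix of the new
edges. We compare the coefficients of $\xi_1\cdots\xi_l$ in
$$
\det(I-W-\Xi)=\det(I-W)\det(I-\Xi G).
$$
On the right we get $(-1)^l\det(I-W)\det(G_{u_jv_i})$. The left side
is the sum of the weights of all sets of disjoint cycles, with a
factor $-1$ for each cycle. If all the new edges are used, then
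deleting them leaves a path system $\mathcal P$ and a set of disjoint
cycles avoiding $\mathcal P$. The cycles that contained new edges
correspond to the cycles of $\sigma_{\mathcal P}$, and so they
contribute the sign $(-1)^l\,{\rm sgn}(\sigma_{\mathcal P})$. This
proves the formula with
$L(\mathcal P)=\det(I-W_{\mathcal P})/\det(I-W)$, where
$W_{\mathcal P}$ is obtained by deleting the vertices of $\mathcal P$.
Deleting these vertices one at a time and applying Cramer's rule at
each step gives the stated product. \qed

For an integer $N\geq N_0$, let $\Gamma$ be the graph on the vertices
$(y,v)$, where $y\in\mathbb{Z}/2n\mathbb{Z}$, $0\leq v\leq N+2$ and
$y\equiv v\pmod 2$. Its edges are $(y,v-1)\to(y+1,v)$ with weight
$c_vx$, and $(y,v)\to(y+1,v-1)$ with weight $1$. A closed walk in
$\Gamma$ has as many up steps as down steps, so its degree in $x$ is a
multiple of $n$. Take $u_j=(2b_j,0)$ and $v_i=(2a_i,0)$. Walks between
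these vertices lift to Dyck paths, and hence
\begin{equation}\label{green}
{\bf M}(a,b)\equiv\left(G_{u_jv_i}\right)_{i,j=1}^l \pmod{x^{N+1}}.
\end{equation}

\begin{lemm}\label{unique}
Every path system $\mathcal P$ in $\Gamma$ has
$\sigma_{\mathcal P}=\pi$. It contains exactly $r$ paths of positive
length, and $w(\mathcal P)$ has degree $N_0$ in $x$. Moreover, there
is a path system $\mathcal P_0$ whose paths meet the axis only at
their endpoints.
\end{lemm}

\proof Take all the lifts of the paths of $\mathcal P$ to the upper
half plane. They are pairwise vertex-disjoint Dyck paths; two lifts of
the same path are disjoint because that path is self-avoiding. One of
them starts at $(2y,0)$ for each $y\in B$, and one ends at $(2z,0)$ for
each $z\in A$. If $y\in A\cap B$, then the paths starting and ending
at $(2y,0)$ coincide, so this path is a single vertex. Each remaining
path joins some $y\in B\setminus A$ to some $z\in A\setminus B$ with
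$y<z$.

Two such pairs cannot satisfy $y<y'<z<z'$. Indeed, the height of the
first path minus that of the second is even, and it changes by at most
$2$ at each step. It is nonnegative at abscissa $2y'$ and nonpositive
at abscissa $2z$, so the paths would meet. Consequently, if $y$ is
joined to $z$, then every other path with one endpoint between $y$ and
$z$ has both endpoints there. It follows that $[y,z]$ contains equally
many elements of $A$ and $B$, while $[y,z'']$ contains more elements
of $B$ whenever $y\leq z''<z$. Thus $z=\bar y$, which gives the first
three assertions.

To construct $\mathcal P_0$, join $(2y,0)$ to $(2\bar y,0)$ by
$\bar y-y$ up steps followed by $\bar y-y$ down steps. The intervals
$[y,\bar y]$ are nested or disjoint, so these paths are disjoint.
Their heights are at most $N_0$, and the family is periodic. It
therefore descends to a path system in $\Gamma$. \qed

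\medskip
\noindent \textit{Proof of Theorem \ref{circ}.} Fix $d\geq 0$ and
take $N=N_0+dn$. By \eqref{green} and the two lemmas,
$$
\det{\bf M}(a,b)\equiv
\varepsilon\sum_{\mathcal P}w(\mathcal P)L(\mathcal P)\pmod{x^{N+1}}.
$$
Each $w(\mathcal P)$ is $x^{N_0}$ times a monomial in the $c_v$. Each
factor of $L(\mathcal P)$ is a series in $x^n$ with constant term $1$,
whose coefficients are polynomials with nonnegative integer
coefficients. Hence the determinant has the asserted form, and no
cancellation takes place in $T_d$.

Suppose that $r\geq 1$. Every path of positive length begins with a
step of weight $c_1x$, so $c_1^r$ divides $T_d$. The weight of
$\mathcal P_0$ contains $c_1$ exactly $r$ times. Order the vertices of
$\mathcal P_0$ so that $z_1$ has height $1$. The closed walk at $z_1$
that alternates between heights $1$ and $2$ and winds $d$ times around
the cylinder has weight $(c_2x)^{dn}$. Thus $T_d$ contains a monomial
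in which the exponent of $c_1$ is $r$.

Suppose that $r=0$. The only path system consists of $l$ vertices on
the axis, so $T_0=1$. Every nonempty closed walk at such a vertex
begins with a step of weight $c_1x$, so $c_1$ divides $T_d$ for
$d\geq 1$. The closed walk at $z_1$ that goes up, alternates between
heights $1$ and $2$, and comes down after winding $d$ times has weight
$c_1c_2^{dn-1}x^{dn}$. So the exponent is exactly $1$. \qed

\medskip
By Gauss's continued fraction \cite[\S 89]{Wall}, the series
\eqref{sfrac} equals $(1-x)^{-\tau}$ when
\begin{equation}\label{gauss}
c_1=\tau,\qquad c_{2i}=\frac{i-\tau}{2(2i-1)},\qquad
c_{2i+1}=\frac{i+\tau}{2(2i+1)}\qquad(i\geq 1).
\end{equation}
All these numbers are positive for $0<\tau<1$, and all except $c_1$
remain positive at $\tau=0$. Theorem \ref{circ} therefore gives the
following.

\begin{coro}\label{tau}
Under the substitution \eqref{gauss}, each $T_d$ is positive for
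$0<\tau<1$. Unless $r=d=0$, it vanishes at $\tau=0$ to order exactly
$\max(r,1)$.
\end{coro}

When $A$ and $B$ are disjoint, this is a statement about restricted
Cauchy matrices. Put $\kappa(m)=1/m$ for $m>0$ and $\kappa(m)=0$ for
$m<0$.

\begin{coro}\label{cauchy}
Suppose that $A\cap B=\emptyset$ and $\sum_i(a_i-b_i)\geq N_0$. Then
$$
\varepsilon\sum_{s_1+\cdots+s_l=0}
\det\bigl(\kappa(a_i+ns_i-b_j)\bigr)_{i,j=1}^l>0 .
$$
\end{coro}

\proof Let $N=\sum_i(a_i-b_i)$, so that $N\equiv N_0\pmod n$. Setting
$\gamma_m=0$ for $m<0$ and expanding by rows, we find
\begin{equation}\label{coef}
[x^N]\det{\bf M}(a,b)=\sum_{s_1+\cdots+s_l=0}
\det\bigl(\gamma_{a_i+ns_i-b_j}\bigr)_{i,j=1}^l .
\end{equation}
Under \eqref{gauss} we have $\gamma_m=\tau/m+O(\tau^2)$ for $m>0$.
Since $r=l$ and $\gamma_0$ does not occur, the result follows from
Corollary \ref{tau} on taking the coefficient of $\tau^l$. \qed

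\medskip
For example, let $n=4$, $a=(5,7)$ and $b=(0,2)$. The nonzero
determinants in the sum are $\frac19-\frac1{21}$,
$\frac1{25}-\frac1{21}$ and $\frac19$, which do not all have the same
sign.

\section{The zrank problem for cylindric shapes}

We follow \cite{Macdonald} for symmetric functions, and write $\omega$
for the involution that exchanges $e_m$ and $h_m$. Let $k,l\geq 1$ and
$n=k+l$. A \emph{cylindric partition} $\lambda$ is given by a weakly
decreasing integer sequence $(\lambda'_j)_{j\in\mathbb{Z}}$ of column
lengths such that $\lambda'_{j+l}=\lambda'_j-k$. If
$\mu'_j\leq\lambda'_j$ for all $j$, then the \emph{cylindric skew
shape} $\lambda/\mu$ is the set of squares $(i,j)$ with
$\mu'_j<i\leq\lambda'_j$, taken modulo the translation
$(i,j)\mapsto(i-k,j+l)$. A tableau of this shape is a periodic filling
by positive integers that increases weakly along rows and strictly
down columns. The \emph{cylindric skew Schur function}
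$s_{\lambda/\mu}$ is the generating function of these tableaux, with
one variable for each orbit of squares. Every ordinary skew shape is a
cylindric skew shape for large $k$ and $l$.

Put $a_j=\lambda'_j-j$ and $b_j=\mu'_j-j$. We shall use the formula of
Gessel and Krattenthaler \cite{GK}, see also \cite[Section 6]{McN}:
\begin{equation}\label{gk}
s_{\lambda/\mu}=\sum_{s_1+\cdots+s_l=0}
\det\bigl(e_{a_i+ns_i-b_j}\bigr)_{i,j=1}^l .
\end{equation}
The sequences $(a_1,\ldots,a_l)$ and $(b_1,\ldots,b_l)$ satisfy the
assumptions of Section 2. They define the sets $A=\{a_j\}_{j\in\mathbb Z}$
and $B=\{b_j\}_{j\in\mathbb Z}$, the numbers $r$ and $N_0$, and a sign,
which we denote by $\varepsilon(\lambda/\mu)$.

Let $\delta(y)=\#\{j\in\mathbb{Z}:\ b_j\leq y<a_j\}$. This is the
length of the diagonal $i-j=y+1$ of the periodic diagram. The
difference $\delta(y)-\delta(y-1)$ equals $1$ for $y\in B\setminus A$,
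equals $-1$ for $y\in A\setminus B$, and vanishes otherwise. So $r$ is
the number of times that the diagonal length increases in one turn
around the cylinder. For an ordinary skew shape this is Stanley's
description of the rank by the reduced code \cite{Stanley}. On a
cylinder all the diagonals may have the same positive length, and for
a nonempty shape we define
$$
\rank(\lambda/\mu)=\max(r,1).
$$

\begin{theo}\label{cyl}
For every nonempty cylindric skew shape $\lambda/\mu$ we have
$$
\zrank(s_{\lambda/\mu})=\prank(s_{\lambda/\mu})=\rank(\lambda/\mu).
$$
Furthermore,
$(-1)^{|\lambda/\mu|}\,\varepsilon(\lambda/\mu)\,s_{\lambda/\mu}(1^t)>0$
for $-1<t<0$.
\end{theo}

The link with Section 2 is provided by the following lemma.

\begin{lemm}\label{link}
Let $d$ be the length of the shortest diagonal of $\lambda/\mu$. Then
$|\lambda/\mu|=N_0+dn$, and the homomorphism $h_m\mapsto\gamma_m$ sends
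$\omega s_{\lambda/\mu}$ to $\varepsilon(\lambda/\mu)\,T_d$.
\end{lemm}

\proof Let $\delta_0(y)$ be the number of $z\in B$ with
$z\leq y<\bar z$. The functions $\delta$ and $\delta_0$ have the same
differences. If $[z,\bar z]$ is maximal under inclusion, then
$\delta_0(\bar z)=0$. Hence $\delta=\delta_0+d$, and summing over a
period gives $|\lambda/\mu|=N_0+dn$. Since
$|\lambda/\mu|=\sum_{i=1}^l(a_i-b_i)$, the second assertion follows
from \eqref{gk}, \eqref{coef} and Theorem \ref{circ}. \qed

\medskip
\noindent \textit{Proof of Theorem \ref{cyl}.} In each determinant of
\eqref{gk}, the $r$ rows with $a_i\notin B$ do not contain $e_0$. As a
polynomial in the power sums, $e_m$ has no constant term for $m>0$.
Hence $\prank(s_{\lambda/\mu})\geq r$. The prank is also at least $1$,
because the shape is nonempty. So
$$
\rank(\lambda/\mu)\leq\prank(s_{\lambda/\mu})\leq\zrank(s_{\lambda/\mu}).
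$$

A homogeneous symmetric function $f$ of degree $N$ satisfies
$f(1^t)=(-1)^N(\omega f)(1^{-t})$, and
$\sum_m h_m(1^\tau)x^m=(1-x)^{-\tau}$. By Lemma \ref{link},
$$
s_{\lambda/\mu}(1^t)=(-1)^{|\lambda/\mu|}\,\varepsilon(\lambda/\mu)\,T_d,
$$
where $T_d$ is evaluated by \eqref{gauss} at $\tau=-t$. We cannot have
$r=d=0$, since the shape would then be empty. Both assertions now
follow from Corollary \ref{tau}. \qed

\medskip
\noindent \textbf{Remark.} For an ordinary skew shape, Theorem
\ref{cyl} contains the zrank theorem of \cite{CY}, and transposing the
shape shows that there is no zero in $(0,1)$ either. On a cylinder the
latter statement is false. Take $k=1$, $l=2$ and a shape with four
squares. Its tableaux are the weakly increasing words of length $4$ in
which no letter occurs three times, so that
$$
s_{\lambda/\mu}(1^t)=[x^4](1+x+x^2)^t=\frac{t(t-1)(t^2+7t-6)}{24}.
$$
This vanishes at $t=(\sqrt{73}-7)/2\approx 0.772$.

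\medskip
The argument is not tied to the specialization $1^t$. A real sequence
$(\gamma_m)_{m\geq 0}$ with $\gamma_0=1$ is a \emph{Stieltjes moment
sequence} if it is the sequence of moments of a probability measure on
$[0,\infty)$. By theorems of Stieltjes and of Gantmakher and Krein,
this holds if and only if \eqref{sfrac} holds with all $c_v\geq 0$,
and if and only if all minors of the Hankel matrix
$(\gamma_{i+j})_{i,j\geq 0}$ are nonnegative; see the introduction of
\cite{PSZ}.

\begin{theo}\label{class}
Let $\varphi$ be a homomorphism from the ring of symmetric functions
to $\mathbb{R}$. The following statements are equivalent:

(i) The sequence $(\varphi(h_m))_{m\geq 0}$ is a Stieltjes moment
sequence.

(ii) We have
$\varepsilon(\lambda/\mu)\,\varphi(\omega s_{\lambda/\mu})\geq 0$ for
every cylindric skew shape.

(iii) The same inequality holds for every ordinary skew shape.
\end{theo}

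\proof Lemma \ref{link} and Theorem \ref{circ} show that (i) implies
(ii), and (iii) is a special case of (ii). Assume (iii). Given
$0\leq i_1<\cdots<i_l$ and $0\leq j_1<\cdots<j_l$, consider the skew
shape with $a=(i_l,\ldots,i_1)$ and $b=(-j_1,\ldots,-j_l)$, where $n$
is large. Only the term with $s_1=\cdots=s_l=0$ survives in
\eqref{gk}, and the matching sends $-j_p$ to $i_p$ for each $p$. Hence
$$
\varepsilon(\lambda/\mu)\,\omega s_{\lambda/\mu}
=\det(h_{i_p+j_q})_{p,q=1}^l .
$$
So all minors of the Hankel matrix of $(\varphi(h_m))$ are
nonnegative, which gives (i). \qed

\section{The bordered Cauchy Pfaffians}

Let $a_1,\ldots,a_{2m}$ be distinct nonnegative real numbers, and let
$(\phi_i,\psi_i)$, $1\leq i\leq 2m$, be pairs of real numbers. We
consider the skew-symmetric matrix ${\bf P}$ with off-diagonal entries
$$
P_{ij}=\frac{\phi_i\psi_j-\psi_i\phi_j}{a_i+a_j}.
$$
Sundquist's identity \cite{Sundquist}, see also \cite{IOTZ}, states in
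homogeneous form that
\begin{equation}\label{sund}
\Pf({\bf P})=\pm\frac{\det\bigl(\psi_i,\ \psi_ia_i^2,\ \ldots,\ \psi_ia_i^{2m-2},\
\phi_i,\ \phi_ia_i^2,\ \ldots,\ \phi_ia_i^{2m-2}\bigr)_{i=1}^{2m}}
{\prod_{i<j}(a_i+a_j)} .
\end{equation}

We call ${\bf P}$ a \emph{bordered Cauchy matrix} if the indices can
be divided into two sets $I$ and $J$, with $|I|\geq|J|$, such that the
following conditions hold:
\begin{enumerate}
\item[(a)] $(\phi_j,\psi_j)=(1,0)$ for $j\in J$, and
$(\phi_i,\psi_i)=(f_i,1)$ for $i\in I$.
\item[(b)] There is a positive function $\rho$ on $(0,\infty)$ such
that, for all $i,i'\in I$,
\begin{equation}\label{pick}
f_i-f_{i'}=\int_0^\infty\left(\frac{1}{y^2+a_{i'}^2}
-\frac{1}{y^2+a_i^2}\right)\rho(y)\,dy .
\end{equation}
\end{enumerate}
The block $J\times J$ of such a matrix is zero, and the block
$J\times I$ is a Cauchy matrix.

\begin{theo}\label{pfaff}
Any bordered Cauchy matrix is nonsingular.
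\end{theo}

\proof Put $u_i=a_i^2$ and suppose that $\Pf({\bf P})=0$. By
\eqref{sund}, there are real polynomials $U$ and $V$ of degree at most
$m-1$, not both zero, such that $\phi_iU(u_i)=\psi_iV(u_i)$ for all
$i$. That is,
$$
U(u_j)=0\quad(j\in J),\qquad f_iU(u_i)=V(u_i)\quad(i\in I).
$$
If $U=0$, then $V$ has $|I|\geq m$ zeros, and so $V=0$. Hence
$U=\Pi U_1$, where $\Pi(u)=\prod_{j\in J}(u-u_j)$ and $U_1$ is a
nonzero polynomial of degree at most $m-1-|J|$. The polynomials
$R=\Pi U_1^2$ and $U_1V$ both have degree at most $2m-2-|J|=|I|-2$.

Let $\Omega(u)=\prod_{i\in I}(u-u_i)$. For any polynomial $S$ of degree
at most $|I|-2$ we have $\sum_{i\in I}S(u_i)/\Omega'(u_i)=0$. We apply
this to $R$ and to $U_1V$. Since $(U_1V)(u_i)=f_iR(u_i)$, we obtain
$$
\sum_{i\in I}\frac{R(u_i)}{\Omega'(u_i)}=0,\qquad
\sum_{i\in I}\frac{f_iR(u_i)}{\Omega'(u_i)}=0 .
$$
Fix $i'\in I$ and substitute \eqref{pick} into the second sum. By the
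first sum, the terms involving $f_{i'}$ and $1/(y^2+u_{i'})$ drop out.
The partial fraction expansion of $R/\Omega$ then gives
$$
0=-\int_0^\infty\sum_{i\in I}
\frac{R(u_i)}{\Omega'(u_i)(y^2+u_i)}\,\rho(y)\,dy
=\int_0^\infty\frac{\Pi(-y^2)\,U_1(-y^2)^2}{\Omega(-y^2)}\,\rho(y)\,dy .
$$
Neither $\Pi(-y^2)$ nor $\Omega(-y^2)$ vanishes for $y>0$. So the last
integrand has constant sign and only finitely many zeros, which is a
contradiction. \qed

\medskip
We shall apply this theorem to two kinds of harmonic sums. In the next
lemma, $k$ ranges over positive integers.

\begin{lemm}\label{harm}
For even $a\geq 0$ let $f(a)=\sum_{k<a,\ k\ {\rm odd}}1/k$. For odd
$a>0$ let $g(a)=1/(2a)+\sum_{k<a,\ k\ {\rm odd}}1/k$. Then
\eqref{pick} holds for the values $f_i=f(a_i)$ at even nodes, and also
for the values $f_i=g(a_i)$ at odd nodes.
\end{lemm}

\proof For even $a,b$ we have
$$
f(a)-f(b)=\sum_{k\ {\rm odd}}\left(\frac1{k+b}-\frac1{k+a}\right),
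$$
and for odd $a,b$ we have
$$
g(a)-g(b)=\frac12\left(\frac1b-\frac1a\right)
+\sum_{k\ {\rm even}}\left(\frac1{k+b}-\frac1{k+a}\right).
$$
We insert the integral
$$
\frac{1}{s+a}=\frac2\pi\int_0^\infty\frac{y^2}{y^2+s^2}\cdot\frac{dy}{y^2+a^2}
\qquad(s,a\geq 0,\ s+a>0).
$$
All the terms of each series have the same sign, so we may sum under
the integral. This gives \eqref{pick} with
$$
\rho(y)=\frac2\pi\sum_{k\ {\rm odd}}\frac{y^2}{y^2+k^2}
\qquad\mbox{and}\qquad
\rho(y)=\frac1\pi+\frac2\pi\sum_{k\ {\rm even}}\frac{y^2}{y^2+k^2},
$$
respectively. \qed

\section{The zrank problem for shifted shapes}

We recall the definition of Schur's $Q$-functions from
\cite[III.8]{Macdonald}. Set
$$
H(x)=\sum_{m\geq 0}q_mx^m
=\exp\Bigl(2\sum_{k\ {\rm odd}}\frac{p_kx^k}{k}\Bigr),
$$
and define $Q_{(a,b)}$ by
\begin{equation}\label{qab}
\sum_{a,b\geq 0}Q_{(a,b)}x^ay^b=\frac{x-y}{x+y}\bigl(H(x)H(y)-1\bigr).
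\end{equation}
Write a strict partition $\lambda$ as
$\lambda_1>\cdots>\lambda_{2m}\geq 0$, appending a zero part if
necessary. Then $Q_\lambda=\Pf(Q_{(\lambda_i,\lambda_j)})$. Let $o$ be
the number of odd parts, and let $e$ be the number of even parts,
including the appended zero. Clifford \cite{Clifford} defined
$\srank(\lambda)$ as the least number of bars in a bar tableau of
shape $\lambda$, and proved that
$$
\srank(\lambda)=\max(o,e)\leq\prank(Q_\lambda).
$$

\begin{theo}\label{shift}
For every strict partition $\lambda$ we have
$\zrank(Q_\lambda)=\srank(\lambda)$.
\end{theo}

In view of Clifford's inequality, this includes the equality
$\prank(Q_\lambda)=\srank(\lambda)$ of \cite{CDTY}. From now on we set
all $p_k$ equal to $t$ in $H$, so that $H(x)=((1+x)/(1-x))^t$. Define
polynomials $\phi_a$ and $\psi_a$ in $t$ by
$$
\sum_{a\geq 0}\phi_ax^a=\frac{x}{1-x^2}H(x),\qquad
\sum_{a\geq 0}\psi_ax^a=\frac{1+x^2}{1-x^2}H(x).
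$$

\begin{lemm}\label{cd}
For $a,b\geq 0$ we have
$(a+b)\,Q_{(a,b)}(1^t)=2t\,(\phi_a\psi_b-\psi_a\phi_b)$.
\end{lemm}

\proof Apply $x\partial_x+y\partial_y$ to \eqref{qab}. This operator
annihilates $(x-y)/(x+y)$, and $xH'(x)/H(x)=2tx/(1-x^2)$. The right
side therefore becomes
$$
2t\,\frac{x-y}{x+y}\left(\frac{x}{1-x^2}+\frac{y}{1-y^2}\right)H(x)H(y)
=2t\,\frac{x(1+y^2)-y(1+x^2)}{(1-x^2)(1-y^2)}\,H(x)H(y).
$$
Now compare the coefficients of $x^ay^b$. \qed

\medskip
\noindent \textit{Proof of Theorem \ref{shift}.} From
$H(x)=1+2t\sum_{k\ {\rm odd}}x^k/k+O(t^2)$ we obtain
$$
\begin{array}{lll}
\phi_a=1+O(t), & \psi_a=4t\,g(a)+O(t^2), & \mbox{if $a$ is odd},\\[6pt]
\phi_a=2t\,f(a)+O(t^2),\quad & \psi_a=2+O(t),\quad & \mbox{if $a>0$ is even},
\end{array}
$$
where $f$ and $g$ are as in Lemma \ref{harm}. Also $\phi_0=0$ and
$\psi_0=1$.

Suppose that $e\geq o$. Put
$$
(\tilde\phi_a,\tilde\psi_a)=\left\{
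\begin{array}{ll}
(\phi_a/t,\ \psi_a), & \mbox{ if $a$ is even},\\[6pt]
(\phi_a,\ t\psi_a), & \mbox{ if $a$ is odd}.
\end{array}\right.
$$
These are polynomials in $t$. Let $\chi(a)=1$ for even $a$, and
$\chi(a)=0$ for odd $a$. By Lemma \ref{cd}, for $a\neq b$ we have
$$
Q_{(a,b)}(1^t)=2\,t^{\chi(a)+\chi(b)}\,
\frac{\tilde\phi_a\tilde\psi_b-\tilde\psi_a\tilde\phi_b}{a+b}.
$$
Hence $Q_\lambda(1^t)=2^mt^e\,\Pf(\tilde{\bf P})$, where
$\tilde{\bf P}$ is the matrix of Section 4 with the nodes $\lambda_i$
and the pairs $(\tilde\phi_{\lambda_i},\tilde\psi_{\lambda_i})$. At
$t=0$ the pair is $(1,0)$ for an odd part, and it is a nonzero
multiple of $(f(a),1)$ for an even part $a$. By Lemma \ref{harm},
after rescaling rows and columns, $\tilde{\bf P}$ is then a bordered
Cauchy matrix in which $I$ indexes the even parts. Its Pfaffian is
nonzero by Theorem \ref{pfaff}, so $\zrank(Q_\lambda)=e$.

Suppose that $o>e$. This time we put
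$(\tilde\phi_a,\tilde\psi_a)=(\phi_a,\psi_a/t)$ for odd $a$, and
$(\tilde\phi_a,\tilde\psi_a)=(t\phi_a,\psi_a)$ for even $a$. The same
computation gives $Q_\lambda(1^t)=2^mt^o\,\Pf(\tilde{\bf P})$. At $t=0$
the pair is $(1,4g(a))$ for an odd part $a$, and it is a nonzero
multiple of $(0,1)$ for an even part. Exchanging the two coordinates
only changes the sign of $\tilde{\bf P}$. After rescaling we again
have a bordered Cauchy matrix, in which $I$ indexes the odd parts.
Hence $\zrank(Q_\lambda)=o$. \qed

\medskip
We turn to skew shapes. Border strips with $n$ squares correspond to
the subsets $D$ of $\{1,\ldots,n-1\}$, where $D$ consists of the
partial sums of the row lengths. Placed away from the main diagonal,
such a strip is a shifted skew shape. Its skew $Q$-function is
obtained from the ordinary skew Schur function by replacing each $h_m$
with $q_m$, see \cite{BvW}. Thus
\begin{equation}\label{ribbon}
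Q_D=\sum_{\{s_1<\cdots<s_j\}\subseteq D}(-1)^{|D|-j}\,
q_{s_1}q_{s_2-s_1}\cdots q_{n-s_j}.
\end{equation}

\begin{theo}\label{counter}
If the size of a border strip is not divisible by $4$, then
$\zrank(Q_D)=\prank(Q_D)$. On the other hand, there is a border strip
of size $829556$ with $\prank(Q_D)=2$ and $\zrank(Q_D)\geq 4$.
\end{theo}

\proof If $n$ is odd, then $Q_D$ contains the term $\pm 2p_n/n$, and
both numbers equal $1$. Let $n$ be even. Only odd power sums occur, so
every term of $Q_D$ has even length. Put $\eta_k=-1$ for $k\in D$, and
$\eta_k=1$ for $k\notin D$. The terms of length two in \eqref{ribbon}
come from $j=0$ and $j=1$, and their sum is
\begin{equation}\label{two}
2(-1)^{|D|}\sum_{\substack{0<k<n\\ k\ {\rm odd}}}
\eta_k\,\frac{p_kp_{n-k}}{k(n-k)} .
\end{equation}
If $n\equiv 2\pmod 4$, then $\sum_k\eta_k/(k(n-k))$ is a sum of an odd
number of fractions with odd numerators and denominators. It is
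therefore nonzero, and both numbers equal $2$.

For the example, we start from the triples $X=\{37,333,925\}$ and
$Y=\{45,125,1125\}$. Each has sum $1295$, and in each the reciprocals
add up to $7/225$. Since $(z+135)^2/(135z)=z/135+2+135/z$, it follows
that
\begin{equation}\label{egypt}
\sum_{z\in X}\frac{(z+135)^2}{135z}=\sum_{z\in Y}\frac{(z+135)^2}{135z}.
\end{equation}
Let $n=4\cdot 7\cdot 13\cdot 43\cdot 53=829556$ and
$k_z=135n/(z+135)$. In the order listed above, the ratios $k_z/n$ are
$$
\frac{135}{172},\quad\frac{15}{52},\quad\frac{27}{212},\qquad
\frac34,\quad\frac{27}{52},\quad\frac{3}{28}.
$$
So the $k_z$ are odd integers, and the six pairs $\{k_z,n-k_z\}$ are
distinct. Choose $D$ so that $\eta_{k_z}=\eta_{n-k_z}=1$ for $z\in X$,
$\eta_{k_z}=\eta_{n-k_z}=-1$ for $z\in Y$, and $\eta_k=-\eta_{n-k}$ for
all other odd $k$. This is possible because $n/2$ is even. Then
\eqref{two} is a combination of six distinct products of power sums
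with nonzero coefficients, so $\prank(Q_D)=2$. However,
$$
\frac{1}{k_z(n-k_z)}=\frac{1}{n^2}\cdot\frac{(z+135)^2}{135z},
$$
and these coefficients add up to zero by \eqref{egypt}. Since all
other terms have length at least $4$, the polynomial $Q_D(1^t)$ is
divisible by $t^4$. \qed

\medskip
The prank and the zrank are both additive under products. Disjoint
unions of copies of the above strip therefore give shifted skew shapes
for which the zrank exceeds the prank by an arbitrarily large amount.

\end{document}
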